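\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\OB}{OB}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\title[A small reaping number]{On a direct construction of a small reaping number at a large cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Neria and Garti proved that $\mathfrak{r}_\kappa<2^\kappa=\kappa^{++}$ can hold at a weakly compact cardinal, relative to $o(\kappa)=\kappa^{+3}$.
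We give a simpler, self-contained proof.
It uses a bare form of the extender-based Radin forcing, in which the lower parts of conditions carry no extenders, and it rests on one lemma about regressive functions.
No preparatory forcing, elementary submodels or intermediate extensions are needed.
The same argument keeps $\kappa$ measurable, and also yields $\mathfrak{s}_\kappa=\kappa^{++}$ at a measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

The reaping number $\mathfrak{r}_\kappa$ is the least size of a family in $[\kappa]^\kappa$ whose members cannot all be split by one set.
At $\kappa=\aleph_0$ it can be separated from $2^\kappa$ without large cardinals.
At an inaccessible cardinal the familiar method is to iterate Mathias forcing over a supercompact cardinal, as in \cite{BFFM}.
The main theorem of Ben-Neria and Garti in \cite{BGa} shows that far less is enough: if $o(\kappa)=\kappa^{+3}$ is consistent, then so is a weakly compact cardinal $\kappa$ with $\mathfrak{r}_\kappa<2^\kappa=\kappa^{++}$.

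Our aim is to prove this theorem directly.
The argument in \cite{BGa} stands on three layers.
The first is a preparation of the ground model following \cite{Gi89}, which the authors note can be avoided.
The second is Merimovich's theory of the extender-based Radin forcing, \cite{Me11}, including the Prikry property, a form of properness and the regularity of $\kappa$ in the extension.
The third is the analysis of Ben-Neria and Gitik, \cite{BGi}, in which elementary submodels give complete subforcings, each intermediate extension has a normal measure, and the quotient adds a generating set for that measure.
Benhamou, \cite{Be}, observed that $\kappa$ stays measurable if the extender sequence is cut at a local repeat point, and Benhamou and Goldberg, \cite{BeGo}, bring the bound for $\mathfrak{r}_\kappa<2^\kappa$ at a measurable cardinal below $o(\kappa)=\kappa^{+3}$.
These later results also rely on the second and third layers.

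We obtain the theorem, in its measurable form, without quoting any of this.
Two changes make that possible.
First, we drop the extenders from the lower parts of conditions.
A point of the generic sequence carries only some families of sets with two closure properties, and the relation between points is composition of partial injections.
We never have to analyze the forcing below $\kappa$, or to describe dense sets by trees.
Second, we do not locate subsets of $\kappa$ in intermediate models.
We show that the value of a regressive function at a generic point can be decided below that point (Lemma \ref{lemread}).
At the top of the sequence this gives measurability, and with it regularity and weak compactness.
At earlier local repeat points it gives the reaping family, by a density argument.

Several ideas are inherited.
The forcing is a variant of Merimovich's, closest to the version in \cite{Me17}, which already uses sets in place of trees in its conditions.
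Lemma \ref{lemstable} is the closure argument behind his properness theorem.
The three cases in Lemma \ref{lemone} come from the proof of the Prikry property for Radin forcing, see \cite{Ra}, \cite{Gi10} and \cite{Me17}.
Local repeat points, the sets $b_\xi$, the restriction of a condition to a repeat point and the definition of the measure are adapted from \cite{BGi}.
Cutting the sequence at cofinality $\kappa^+$ is the idea of \cite{BGa}.
Thus what we offer is a simpler proof, and not a lower consistency bound.

Section 2 defines the forcing, Section 3 proves the lemma on regressive functions, and Section 4 derives the theorem.
In forcing, $p\leq q$ means that $q$ is the stronger condition.
A function $h:\kappa\rightarrow\kappa$ is regressive iff $h(\alpha)<\alpha$ for every $\alpha>0$.
We identify a sequence of length one with its only entry.

\section{A bare extender-based Radin forcing}

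We begin with the algebra of conditions, which involves no measures.
The measures enter afterwards, and only at the top cardinal.

\medskip
\noindent\textbf{Arrows and blocks.}

\begin{definition}
\label{defsite} Sites and arrows. \newline
The following notions are defined by recursion on an inaccessible cardinal $\alpha$.
\begin{enumerate}
\item[$(\aleph)$] Let $d$ be a set of ordinals.
An \emph{arrow} in $\OB_\alpha(d)$ consists of a site $v=(\kappa_v,\lambda_v,F_v)\in V_\alpha$, called its \emph{source}, and an injective partial function $\nu$ from $\lambda_v+1$ to $d$ of size at most $\kappa_v$.
We denote the arrow by $\nu$ as well, and put $\kappa_\nu=\kappa_v$ and $\nu^-=\nu\res\lambda_v$.
The arrow $\nu|c$ has the same source, and is obtained by discarding the values outside $c$.
\item[$(\beth)$] A \emph{site} on $\alpha$ is a triple $u=(\kappa_u,\lambda_u,F_u)$, where $\kappa_u=\alpha$, $\lambda_u$ is an ordinal, and $F_u$ assigns to each $d\in[\lambda_u]^{\leq\alpha}$ a family of subsets of $\OB_\alpha(d)$.
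We make two demands on every $B\in F_u(e)$.
If $d\subseteq e$ and $\{\nu|d:\nu\in B\}\subseteq A\subseteq\OB_\alpha(d)$, then $A\in F_u(d)$.
If $\beta<\alpha$, then $\{\nu\in B:\kappa_\nu>\beta\}\in F_u(e)$.
\end{enumerate}
\end{definition}

Let $\nu$ be an arrow with source $v$.
We say that $\nu$ \emph{marks} $\xi$ iff $\nu(\lambda_v)=\xi$, and that $\nu$ is \emph{above} $a$ iff $a\in V_{\kappa_\nu}$.
For $\mu\in\OB_{\kappa_\nu}(c)$, the arrow $\nu\mu$ has the source of $\mu$ and the partial function $\nu^-\circ\mu$.

\begin{definition}
\label{defblock} Blocks.
\begin{enumerate}
\item[$(\aleph)$] A \emph{block} on a site $u$ is a triple $x=(u,f,A)$ such that $f:d\rightarrow V_{\kappa_u}$ for some $d\in[\lambda_u]^{\leq\kappa_u}$, and $A\in F_u(d)$.
We write $f^x,d^x,A^x$ for $f,d,A$.
\item[$(\beth)$] A block $y$ on the same site is a \emph{direct extension} of $x$, written $x\leq^*y$, iff $f^x\subseteq f^y$ and $\nu|d^x\in A^x$ for every $\nu\in A^y$.
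\item[$(\gimel)$] For $\nu\in\OB_{\kappa_u}(d)$ with source $v$, let
\begin{align*}
\nu^*x&=\bigl(v,\ f\circ\nu^-,\ \{\mu\in\OB_{\kappa_\nu}(\dom\nu^-):\nu\mu\in A\}\bigr),\\
x^\nu&=\bigl(u,\ f^\nu,\ \{\mu\in A:\mu\text{ is above }v\}\bigr),
\end{align*}
where, for $\xi\in d$,
$$
f^\nu(\xi)=\begin{cases}
(0,\kappa_\nu,\zeta)&\text{if }\xi=\nu^-(\zeta),\\
(1,\kappa_\nu,f(\xi))&\text{if $\nu$ marks }\xi,\\
f(\xi)&\text{otherwise.}
\end{cases}
$$
The triple $x^\nu$ is always a block.
We say that $\nu$ \emph{fits} $x$ iff $\nu\in A$ and $\nu^*x$ is a block.
In this case $x+\nu=\langle\nu^*x,x^\nu\rangle$.
\end{enumerate}
\end{definition}

So the values of $f$ on $\ran\nu^-$ move down to the new block, and pointers to them are left behind.
The marked coordinate keeps its old value and records $\kappa_\nu$.

For $\vec\nu=\langle\nu_1,\dots,\nu_n\rangle$ we define $f^{\vec\nu}$ and $x^{\vec\nu}$ by applying the arrows in turn.
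If each $\nu_k$ fits $x^{\nu_1\dots\nu_{k-1}}$, we put
$$
x+\vec\nu=\langle\nu_1^*x,\ \nu_2^*(x^{\nu_1}),\ \dots,\ \nu_n^*(x^{\nu_1\dots\nu_{n-1}}),\ x^{\vec\nu}\rangle.
$$

A \emph{string} is a finite sequence of blocks such that $v\in V_{\kappa_u}$ whenever a block on $v$ precedes a block on $u$.
Between strings, $\leq^*$ is understood blockwise.
We let $s\leq t$ iff one can pass from $s$ to $t$ through finitely many strings, at each step replacing some block $x$ either by a direct extension or by a pair $x+\nu$.
The latter step is called \emph{adding} $\nu$ to $x$.

\begin{lemma}
\label{lemalg} Let $x$ be a block.
\begin{enumerate}
\item[$(\aleph)$] If $x\leq^*y$ and $\nu$ fits $y$, then $\nu|d^x$ fits $x$ and $x+(\nu|d^x)\leq^*y+\nu$.
\item[$(\beth)$] Suppose that $\nu$ fits $x$ and $\mu\in\OB_{\kappa_\nu}(\dom\nu^-)$.
Then $\mu$ fits $\nu^*x$ iff $\nu\mu$ fits $x$, and in this case $(\nu^*x+\mu)\cat x^\nu=x+\langle\nu\mu,\nu\rangle$.
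\item[$(\gimel)$] Suppose that $w\geq^*x+\langle\nu_1,\dots,\nu_n\rangle$, and $w'$ results from adding $\mu$ to the $k$th block of $w$.
Then $w'\geq^*x+\vec\rho$, where $\vec\rho$ is obtained from $\vec\nu$ by inserting $\nu_k\mu$ just before $\nu_k$ if $k\leq n$, and by appending $\mu|d^x$ if $k=n+1$.
\item[$(\daleth)$] Every extension of a string $s\cat x$ can be written as $t\cat w$, where $t\geq s$ and $w\geq^*x+\vec\nu$ for some $\vec\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(\aleph)$ let $\bar\nu=\nu|d^x$.
The required inclusions between functions are immediate, and so is $x^{\bar\nu}\leq^*y^\nu$.
If $\mu$ lies in the set of $\nu^*y$, then $\bar\nu(\mu|\dom\bar\nu^-)=(\nu\mu)|d^x\in A^x$, so $\mu|\dom\bar\nu^-$ lies in the set of $\bar\nu^*x$.
By the first demand on sites, $\bar\nu^*x$ is a block, and $\bar\nu^*x\leq^*\nu^*y$.

Part $(\beth)$ follows from three identities, in which $\rho=\nu\mu$:
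$$
\mu^*(\nu^*x)=\rho^*x,\qquad(\nu^*x)^\mu=\nu^*(x^\rho),\qquad(x^\rho)^\nu=x^\nu.
$$
The first is associativity of composition, and the second holds since $\nu$ is injective.
The third holds since $\ran\rho\subseteq\ran\nu^-$, and the new values on $\ran\nu^-$ do not depend on the old ones.

For $(\gimel)$ apply $(\aleph)$ to the $k$th block, and then $(\beth)$ if $k\leq n$.
Part $(\daleth)$ follows from $(\gimel)$ by induction on the number of steps.
\end{proof}

We refer to $(\daleth)$ as the \emph{normal form} of an extension.

\medskip
\noindent\textbf{Measures.}

From now on we assume GCH and $o(\kappa)=\kappa^{+3}$, with the conventions customary for this forcing.
Thus $\bar E=(E_\xi:\xi<\kappa^{+3})$ is a sequence of short extenders with critical point $\kappa$, and their ultrapower maps $j_\xi:V\rightarrow M_\xi$ satisfy $\bar E\res\xi\in M_\xi$, ${}^\kappa M_\xi\subseteq M_\xi$ and $\xi<j_\xi(\kappa)$.
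Remark \ref{remcore} recalls why these conventions add no consistency strength.

Write $\OB(d)$ for $\OB_\kappa(d)$.
By recursion on $\xi<\kappa^{+3}$ define
\begin{align*}
u_\xi&=(\kappa,\xi,F_\xi),\quad\text{where }F_\xi(d)=\textstyle\bigcap_{\eta<\xi}U_\eta(d)\text{ for }d\in[\xi]^{\leq\kappa},\\
\sigma_\xi(d)&=\text{the arrow with source $u_\xi$ and function }j_\xi\res(d\cap(\xi+1)),\\
U_\xi(d)&=\{A\subseteq\OB(d):\sigma_\xi(d)\in j_\xi(A)\}.
\end{align*}
In the last two lines $d$ ranges over $[\kappa^{+3}]^{\leq\kappa}$, and $F_0(\varnothing)=\mathcal{P}(\OB(\varnothing))$.
For $\eta<\xi$, the ultrapower map of $M_\xi$ by $E_\eta$ is $j_\eta\res M_\xi$, by the closure of $M_\xi$.
So $M_\xi$ computes $u_\xi$ from $\bar E\res\xi$, and
\begin{equation}
\tag{$*$} u_\xi\in j_\xi(V_\kappa).
\end{equation}
This is all that we shall use about the embeddings.
It implies that $M_\xi$ includes $[\xi]^{\leq\kappa}$, as well as $V_{\kappa+1}$.
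Hence $M_\xi$ contains $\sigma_\xi(d)$, and has the same blocks on $u_\xi$ as $V$ does.

We say that \emph{$\xi$-most} $\nu\in\OB(d)$ have a property iff the set of those which have it belongs to $U_\xi(d)$.
The following facts are read off from $\sigma_\xi(d)$.
\begin{enumerate}
\item[$(a)$] $U_\xi(d)$ is a $\kappa$-complete ultrafilter, and $\xi$-most $\nu$ are above any given $a\in V_\kappa$.
If $B_a\in U_\xi(d)$ for every $a\in V_\kappa$, then $\xi$-most $\nu$ belong to $\bigcap\{B_a:a\in V_{\kappa_\nu}\}$.
\item[$(b)$] If $d\subseteq e$ and $A\subseteq\OB(d)$, then $A\in U_\xi(d)$ iff $\nu|d\in A$ for $\xi$-most $\nu\in\OB(e)$.
\item[$(c)$] $\xi$-most $\nu\in\OB(d)$ have $\ran\nu\subseteq\xi+1$.
They mark $\xi$ if $\xi\in d$, and they have any given member of $d\cap\xi$ in $\ran\nu^-$.
\end{enumerate}
Facts $(a)$ and $(b)$ at the earlier stages show that $u_\xi$ is a site, so the recursion is legitimate.

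For a block $x=(u_\eta,f,A)$ with domain $d$, and for $\xi\leq\eta$, put
$$
x\res\xi=(u_\xi,\ f\res\xi,\ A\cap\OB(d\cap\xi)).
$$
This is a block by $(b)$ and $(c)$.
Call $x$ \emph{thin} iff each site is the source of fewer than $\kappa$ members of $A$.
One can always make $x$ thin by shrinking $A$: fix an injection $\pi:d\rightarrow\kappa$ and keep the arrows with $\pi[\ran\nu]\subseteq\kappa_\nu$.
An arrow $\nu$ is \emph{absorbing} for $(x,\xi)$ iff it fits $x$, and
$$
x+\nu\leq x+\langle\mu_1,\dots,\mu_n,\nu\rangle
$$
whenever the right side is defined and each $\ran\mu_k$ is contained in $\xi$.

\begin{lemma}
\label{lemrefl} Let $x=(u_\eta,f,A)$ be a block with domain $d$.
Suppose that $\xi\leq\eta$ and $A\in U_\xi(d)$, the latter being automatic if $\xi<\eta$.
\begin{enumerate}
\item[$(\aleph)$] $\sigma_\xi(d)^*j_\xi(x)=x\res\xi$. Hence $\xi$-most $\nu$ fit $x$.
\item[$(\beth)$] If $x$ is thin, then $\xi$-most $\nu$ are absorbing for $(x,\xi)$.
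\end{enumerate}
\end{lemma}

\begin{proof}
We have $j_\xi(f)(j_\xi(\zeta))=f(\zeta)$ for $\zeta\in d$, and $\sigma_\xi(d)\mu=j_\xi(\mu)$ for $\mu\in\OB(d\cap\xi)$.
This gives $(\aleph)$.

By thinness, $(a)$ and $(c)$, $\xi$-most $\nu$ fit $x$ and satisfy $\ran\mu\subseteq\ran\nu^-$ for every $\mu\in A\cap\OB(d\cap\xi)$ whose source is in $V_{\kappa_\nu}$.
Given such a $\nu$, and $\mu_1,\dots,\mu_n$ as in the definition, each $\mu_k$ is of the form $\nu\mu_k'$.
By Lemma \ref{lemalg}$(\beth)$, $x+\nu\leq x+\langle\mu_1,\nu\rangle$.
Now repeat with $x^{\mu_1}$ and $\mu_2$, and so on.
\end{proof}

\medskip
\noindent\textbf{The forcing and its basic properties.}

For $\delta<\kappa^{+3}$ let $\PP_\delta$ be the set of strings whose last block is on $u_\delta$.
Fix $\delta>0$, to be specified in Section 4, and let $\PP=\PP_\delta$.
A block on $u_\delta$ is a \emph{top block}, and a string in $V_\kappa$, possibly empty, is a \emph{stem}.
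So a condition is $p=s\cat x$ for a stem $s$ and a top block $x$.
We write $f^p,d^p$ for $f^x,d^x$, and $p+\nu$ for $s\cat(x+\nu)$ when this is a condition.

By $(b)$, the function of a top block can be enlarged at will by a direct extension.
Likewise, two top blocks with compatible functions have a common direct extension.

Let $\dot h$ be a name for a function from $\kappa$ to the ordinals.
A pair $(t,g)$ \emph{secures} $\dot h(\alpha)=\beta$ iff some condition $t\cat(u_\delta,g,B)$ forces this statement.
Securing persists when $g$ is enlarged, and $(t,g)$ secures at most one value of $\dot h(\alpha)$.
A top block with function $f$ is \emph{stable} for $\dot h$ iff the following holds for every stem $t$, every $\vec\mu\in\OB(\dom f)^{<\omega}$ and all $\alpha,\beta$: if $(t,g)$ secures $\dot h(\alpha)=\beta$ for some $g\supseteq f^{\vec\mu}$, then so does $(t,f^{\vec\mu})$.

\begin{lemma}
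\label{lemstable} Every top block has a direct extension which is stable for $\dot h$.
\end{lemma}

\begin{proof}
We enlarge its function $f$ in $\kappa$ rounds, taking unions at limits.
At the start of a round list the $\kappa$ triples $(t,\vec\mu,\alpha)$ with $\vec\mu\in\OB(\dom f)^{<\omega}$, and treat them in turn.
If $(t,g)$ secures a value of $\dot h(\alpha)$ for some $g\supseteq f^{\vec\mu}$, copy the new coordinates of one such $g$ into $f$, so that $f^{\vec\mu}$ becomes $g$.
The final domain has size at most $\kappa$.
Arrows have size less than $\kappa$, so every triple over the final domain has been treated.
\end{proof}

\begin{corollary}
\label{corcard} $\PP$ preserves $\kappa^+$ and $\kappa^{++}$, and forces $2^\kappa\leq\kappa^{++}$.
\end{corollary}

\begin{proof}
Let $\dot h$ name a function from $\kappa$ to $\kappa^+$, and let $x$ be stable for $\dot h$.
Every extension of $s\cat x$ is some $t\cat(u_\delta,g,B)$ with $g\supseteq(f^x)^{\vec\mu}$.
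If it decides $\dot h(\alpha)$, the value depends only on $(t,\vec\mu,\alpha)$.
There are $\kappa$ such triples, so $s\cat x$ forces that $\dot h$ is bounded.

There are $\kappa$ stems and $2^\kappa=\kappa^+$.
By the Delta-system lemma, among any $\kappa^{++}$ conditions there are two with the same stem and compatible top functions.
So $\PP$ is $\kappa^{++}$-cc.
Since $|\PP|\leq\kappa^{++}$, there are at most $\kappa^{++}$ nice names for subsets of $\kappa$.
\end{proof}

\section{Reading regressive functions}

This section contains the part of the Prikry argument which we need.
The first lemma says that a statement forced after adding a typical arrow, for just one of the measures, can be forced without adding any arrow.

\begin{lemma}
\label{lemone} Let $s\cat x\in\PP$, $\xi<\delta$, and let $\varphi$ be a statement of the forcing language.
Suppose that for $\xi$-most $\nu\in\OB(d^x)$ there is $z_\nu\geq^*\nu^*x$ such that $s\cat z_\nu\cat x^\nu\Vdash\varphi$. \newline
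Then $s\cat y\Vdash\varphi$ for some $y\geq^*x$.
\end{lemma}

\begin{proof}
Let $d=d^x$, and let $z=(u_\xi,g,B)$ be the value of $j_\xi(\nu\mapsto z_\nu)$ at $\sigma_\xi(d)$.
By Lemma \ref{lemrefl}, $z\geq^*x\res\xi$.
Put $e=d\cup\dom g\cup\{\xi\}$, and choose a thin $y_0\geq^*x$ with domain $e$ whose function extends $g$.
By $(c)$ we may arrange that every $\nu\in A^{y_0}$ either belongs to $B$ or has $\xi$ in its range.
Then $y_0\res\xi\geq^*z$.

Let $X$ be the set of arrows $\nu$ above $s$ which are absorbing for $(y_0,\xi)$ and satisfy $\nu^*y_0\geq^*z_{\nu|d}$.
By Lemma \ref{lemrefl}, $X\in U_\xi(e)$.
For $\nu\in X$ we have $s\cat(y_0+\nu)\Vdash\varphi$.

Let $Y$ be the set of $\nu\in A^{y_0}$ with the following property: for every $a\in V_{\kappa_\nu}$ and every block $x'$ on the source of $\nu$ with $\dom\nu^-\subseteq d^{x'}$, some $\mu$ above $a$ fits $x'$ and satisfies $\nu\mu\in X$.
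We claim that $Y\in U_\eta(e)$ whenever $\xi<\eta<\delta$.
Indeed, let $a\in V_\kappa$ and let $x'$ be a block on $u_\eta$ with $e\cap\eta\subseteq d^{x'}$.
Then $\xi$-most $\mu\in\OB(d^{x'})$ are above $a$, fit $x'$ and satisfy $\mu|(e\cap\eta)\in X$, the last because $\sigma_\xi(e\cap\eta)=\sigma_\xi(e)$.
For such $\mu$,
$$
\sigma_\eta(e)\mu=j_\eta\bigl(\mu|(e\cap\eta)\bigr)\in j_\eta(X).
$$
Thus $\sigma_\eta(e)\in j_\eta(Y)$.

Since $B\in U_\eta(e)$ for $\eta<\xi$, shrinking the set of $y_0$ to $(A^{y_0}\cap B)\cup X\cup Y$ gives a top block $y$.
We show that every $q\geq s\cat y$ has an extension forcing $\varphi$.
Write $q=t\cat w$ in normal form, with $w\geq^*y+\vec\nu$.

By adding at most one arrow to $q$ we can arrange that some $\nu_k$ lies in $X$ while all its predecessors lie in $B$.
If $\vec\nu$ lies entirely in $B$, add to the top block an arrow $\mu$ with $\mu|e\in X$; $\xi$-most arrows will do.
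Otherwise let $\nu_k$ be the first entry outside $B$.
If $\nu_k\in X$ there is nothing to do.
If $\nu_k\in Y$, add to the $k$th block of $w$ an arrow $\mu$, above the preceding part of $q$, with $\nu_k\mu\in X$.
Lemma \ref{lemalg}$(\gimel)$ shows that the new normal form is as required.

Now $w\geq^*y_0+\vec\nu$ by Lemma \ref{lemalg}$(\aleph)$.
The arrows of $B$ have their ranges in $\xi$, and $\nu_k$ is absorbing.
So $q\geq s\cat(y_0+\nu_k)$, and hence $q\Vdash\varphi$.
\end{proof}

\begin{definition}
\label{defread} Reading. \newline
Let $\dot h$ be a name for a regressive function on $\kappa$.
A top block $x$ \emph{reads} $\dot h$ iff for every $\nu\in A^x$ and every stem $t$ whose last site is the source of $\nu$, there is $t'\geq t$ such that $t'\cat x^\nu$ decides $\dot h(\kappa_\nu)$.
\end{definition}

\begin{lemma}
\label{lemread} Let $\dot h$ be a name for a regressive function on $\kappa$. \newline
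Then every top block has a direct extension which reads $\dot h$.
\end{lemma}

\begin{proof}
Begin with a thin direct extension $(u_\delta,f,A_0)$ which is stable for $\dot h$, and let $d=\dom f$.
A \emph{task} is a triple $\tau=(t,\vec\mu,\beta)$ of the following kind.
The sequence $\vec\mu=\langle\mu_0,\dots,\mu_k\rangle$ consists of members of $A_0$, each above the source of the previous one; $t$ is a stem whose last site $v_\tau$ is the source of $\mu_k$; and $\beta<\kappa_{\mu_0}$.
Call $\tau$ \emph{good} iff $(t,f^{\vec\mu})$ secures $\dot h(\kappa_{\mu_0})=\beta$.

By thinness, each site is $v_\tau$ for fewer than $\kappa$ tasks.
So by $(a)$, given sets $B_\tau\in F_\delta(d)$, we can shrink $A_0$ within $F_\delta(d)$ until its members above $v_\tau$ lie in $B_\tau$, for every $\tau$.
We do this twice.

First we use the sets which witness that the good tasks are good.
The result is a block $y=(u_\delta,f,A_1)$ such that
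$$
t\cat y^{\vec\mu}\Vdash\dot h(\kappa_{\mu_0})=\beta\quad\text{for every good task }(t,\vec\mu,\beta).
$$
Next, suppose that $\tau=(t,\vec\mu,\beta)$ is not good.
Let $N_\tau$ be the set of arrows $\nu$ fitting $y^{\vec\mu}$ such that $(t\cat z,\vec\mu\cat\nu,\beta)$ is good for some $z\geq^*\nu^*(y^{\vec\mu})$.
If $N_\tau\in U_\xi(d)$ for some $\xi<\delta$, then Lemma \ref{lemone} applies to $t\cat y^{\vec\mu}$, and stability makes $\tau$ good.
Hence the complement of $N_\tau$ belongs to $F_\delta(d)$.
Shrinking by these complements gives $x\geq^*y$.

To see that $x$ reads $\dot h$, let $\nu$ and $t$ be as in Definition \ref{defread}.
Take an extension of $t\cat x^\nu$ forcing $\dot h(\kappa_\nu)=\beta$ for some $\beta$.
Write it in normal form as $t'\cat\langle w_1,\dots,w_{n+1}\rangle$, with arrows $\nu_1,\dots,\nu_n$.
For $k\leq n$ consider the task
$$
\tau_k=\bigl(t'\cat\langle w_1,\dots,w_k\rangle,\ \langle\nu,\nu_1,\dots,\nu_k\rangle,\ \beta\bigr).
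$$
By stability, $\tau_n$ is good.
If $\tau_{k+1}$ were good and $\tau_k$ were not, then $w_{k+1}$ would witness $\nu_{k+1}\in N_{\tau_k}$, contrary to the choice of $x$.
So $\tau_0$ is good, and $t'\cat x^\nu\Vdash\dot h(\kappa_\nu)=\beta$.
\end{proof}

\section{A small reaping number}

We now choose $\delta$ and exhibit the reaping family.
Let us recall the two characteristics involved.

\begin{definition}
\label{defreap} The reaping and splitting numbers. \newline
A set $S\subseteq\kappa$ splits $b\in[\kappa]^\kappa$ iff $|b\cap S|=|b-S|=\kappa$.
\begin{enumerate}
\item[$(\aleph)$] $\mathfrak{r}_\kappa$ is the least size of a family $\mathcal{R}\subseteq[\kappa]^\kappa$ such that no set splits every member of $\mathcal{R}$.
\item[$(\beth)$] $\mathfrak{s}_\kappa$ is the least size of a family $\mathcal{S}\subseteq\mathcal{P}(\kappa)$ such that every $b\in[\kappa]^\kappa$ is split by a member of $\mathcal{S}$.
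\end{enumerate}
\end{definition}

The members of our family collect the points at which a given coordinate was marked.
To recover these points from a condition $p$ one follows the pointers.
For $a\in V_\kappa$ define a finite set $m_p(a)\subseteq\rank(a)$ by recursion on rank:
\begin{itemize}
\item If $a=(0,\alpha,\zeta)$, and $p$ has a block $(v,g,B)$ with $\kappa_v=\alpha$ and $\zeta\in\dom g$, then $m_p(a)=m_p(g(\zeta))$.
\item If $a=(1,\alpha,a')$ for an ordinal $\alpha$, then $m_p(a)=\{\alpha\}\cup m_p(a')$.
\item Otherwise $m_p(a)=\varnothing$.
\end{itemize}
For $\xi\in d^p$ put $b^p_\xi=m_p(f^p(\xi))$.
If $G\subseteq\PP$ is generic and $\xi<\delta$, let
$$
b_\xi=\bigcup\{b^p_\xi:p\in G,\ \xi\in d^p\}.
$$

\begin{lemma}
\label{lemmarks} Let $p=s\cat x\leq q$ and $\xi\in d^x$.
\begin{enumerate}
\item[$(\aleph)$] $b^p_\xi\subseteq b^q_\xi$.
\item[$(\beth)$] If $\vec\nu$ is the sequence of arrows in a normal form of $q$ over $p$, then above $\rank(f^x(\xi))$ the set $b^q_\xi$ coincides with $\{\kappa_{\nu_k}:\nu_k\text{ marks }\xi\}$.
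\end{enumerate}
Consequently the sets $b_\xi$, for $\xi<\delta$, are unbounded in $\kappa$, and any two of them have bounded intersection.
\end{lemma}

\begin{proof}
Let $y$ be any block, with function $g$, and suppose that a direct extension of $\nu^*y$ occurs in $q$.
By the definitions, $m_q(g^\nu(\zeta))$ equals $m_q(g(\zeta))\cup\{\kappa_\nu\}$ if $\nu$ marks $\zeta$, and equals $m_q(g(\zeta))$ otherwise.
Applying this along $\vec\nu$ gives $(\beth)$.
If $q$ is obtained from $p$ in one step, the same observation and induction on rank give $m_p(a)\subseteq m_q(a)$ for all $a$, and then $b^p_\xi\subseteq b^q_\xi$.
This proves $(\aleph)$.

Since $\xi$-most arrows can be added to $p$, mark $\xi$ and lie above any given ordinal, $b_\xi$ is unbounded by density.
Suppose that $p\in G$ and $\xi,\xi'\in d^p$ are distinct.
By $(\aleph)$, any member of $b_\xi\cap b_{\xi'}$ lies in $b^q_\xi\cap b^q_{\xi'}$ for some $q\geq p$.
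An arrow marks at most one ordinal, so by $(\beth)$ this member is bounded by the larger of the ranks of $f^p(\xi)$ and $f^p(\xi')$.
\end{proof}

The next notion is taken from \cite{BGi}.

\begin{definition}
\label{defrep} Local repeat points. \newline
An ordinal $\xi<\kappa^{+3}$ is a \emph{local repeat point} iff $F_\xi(d)\subseteq U_\eta(d)$ for all $d\in[\xi]^{\leq\kappa}$ and all $\eta<\kappa^{+3}$.
\end{definition}

For a fixed $d$ the families $\bigcap_{\eta<\xi}U_\eta(d)$ decrease with $\xi$ and have size at most $\kappa^+$.
So they are constant from some $\gamma(d)<\kappa^{+3}$ on.
By GCH there is a club of $\xi<\kappa^{+3}$ such that $\gamma(d)<\xi$ for every bounded $d\in[\xi]^{\leq\kappa}$.
Its members of cofinality greater than $\kappa$ are local repeat points.

Fix $\theta\in\{\kappa^+,\kappa^{++}\}$, and an increasing sequence $(\xi_i:i<\theta)$ of such members above $\kappa^{++}$.
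From now on $\delta=\sup_{i<\theta}\xi_i$.
Then $\delta$ is a local repeat point too.

Let $\xi\leq\delta$ be a local repeat point, and let $\QQ_\xi=\{p\in\PP:d^p\subseteq\xi\}$.
For $p=s\cat x\in\QQ_\xi$, the string $p\res\xi=s\cat(x\res\xi)$ differs from $p$ only in its last site.
As $F_\xi(d)=F_\delta(d)$ for $d\in[\xi]^{\leq\kappa}$, the map $p\mapsto p\res\xi$ is an isomorphism of $\QQ_\xi$ onto $\PP_\xi$.
Note that $\PP_\xi$ is the same in $V$ and in $M_\xi$.
By Lemma \ref{lemrefl} we can define
$$
\hat p=j_\xi(p)+\sigma_\xi(d^x)=(p\res\xi)\cat j_\xi(x)^{\sigma_\xi(d^x)}\in j_\xi(\PP).
$$

\begin{lemma}
\label{lemhat} Let $\xi\leq\delta$ be a local repeat point, and let $p\leq q$ in $\QQ_\xi$.
\begin{enumerate}
\item[$(\aleph)$] $\hat p\leq\hat q$, and the last block of $\hat q$ directly extends that of $\hat p$.
\item[$(\beth)$] If the top block of $p$ reads $\dot h$, then there are $r\geq q$ in $\QQ_\xi$ and $\beta<\kappa$ such that $\hat r\Vdash j_\xi(\dot h)(\kappa)=\beta$ in $M_\xi$.
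\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be the top blocks of $p,q$, and write $j=j_\xi$ and $\sigma=\sigma_\xi(d^x)$.
For some $\vec\mu$ we have $y\geq^*x^{\vec\mu}$.
By Lemma \ref{lemalg}$(\aleph)$ in $M_\xi$,
$$
j(y)^{\sigma_\xi(d^y)}\geq^*j(x^{\vec\mu})^\sigma=j(x)^\sigma.
$$
The equality holds because each $j(\mu_k)$ has its source in $V_\kappa$ and its range in $j[d^x]=\ran\sigma^-$.
Together with $p\res\xi\leq q\res\xi$ this gives $(\aleph)$.

In $M_\xi$ the block $j(x)$ reads $j(\dot h)$.
Apply this to the arrow $\sigma$ and the stem $q\res\xi$.
We get $t'\geq q\res\xi$ such that $t'\cat j(x)^\sigma$ forces $j(\dot h)(\kappa)=\beta$, for some $\beta<\kappa$.
Now $t'=r\res\xi$ for some $r\geq q$ in $\QQ_\xi$, and $\hat r\geq t'\cat j(x)^\sigma$ by $(\aleph)$.
\end{proof}

\begin{lemma}
\label{lemconst} Let $p=s\cat x\in\PP$, where $x$ reads $\dot h$, and let $\xi<\delta$ be a local repeat point with $d^x\subseteq\xi$. \newline
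Then $p$ forces that $\dot h$ is constant on a final segment of $b_\xi$.
\end{lemma}

\begin{proof}
Let $q=t\cat y\geq p$.
We find an extension of $q$ which forces the conclusion.

For a top block $y'$ let $\overline{y'}$ be $y'\res\xi$ with its site changed back to $u_\delta$.
It is a top block since $\xi$ is a local repeat point.
As $d^x\subseteq\xi$, the normal form of $q$ shows that $t\cat\bar y\geq p$.
By Lemma \ref{lemhat} there are $\beta<\kappa$ and $r=t_1\cat z\geq t\cat\bar y$ in $\QQ_\xi$, with $z$ thin, such that $\hat r\Vdash j_\xi(\dot h)(\kappa)=\beta$.
Hence the following set belongs to $U_\xi(d^z)$:
$$
X=\{\nu:\nu\text{ is above $t_1$, is absorbing for $(z,\xi)$, and }r+\nu\Vdash\dot h(\kappa_\nu)=\beta\}.
$$

We amalgamate $r$ with $q$.
Let $\vec\mu$ be the arrows in a normal form of $r$ over $t\cat\bar y$.
They belong to $A^y$ and have their ranges in $\xi$.
So $y+\vec\mu$ is defined, it has the same lower blocks as $\bar y+\vec\mu$, and $z\geq^*\bar y^{\vec\mu}=\overline{y^{\vec\mu}}$.
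Since $d^z\subseteq\xi$, the functions of $z$ and $y^{\vec\mu}$ are compatible.
Let $y_1$ be a common direct extension of these two blocks with $\xi\in d^{y_1}$.
By $(c)$, the arrows marking $\xi$ form a null set for every $U_\eta(d^{y_1})$ with $\eta\neq\xi$.
We may therefore assume that $\nu|d^z\in X$ whenever $\nu\in A^{y_1}$ marks $\xi$.
Put $q_1=t_1\cat y_1$, so $q_1\geq q$.

We claim that $q_1$ forces $\dot h(\alpha)=\beta$ for every $\alpha\in b_\xi$ above $\rank(f^{y_1}(\xi))$.
By Lemma \ref{lemmarks}$(\aleph)$ it suffices to show that $q_2\Vdash\dot h(\alpha)=\beta$ whenever $q_2\geq q_1$ and $\alpha\in b^{q_2}_\xi$ is above this rank.
Let $\vec\nu$ be the arrows in a normal form of $q_2$ over $q_1$, and put $\rho_i=\nu_i|d^z$.
By Lemma \ref{lemmarks}$(\beth)$, $\alpha=\kappa_{\nu_k}$ for some $\nu_k$ which marks $\xi$, so $\rho_k\in X$.
Lemma \ref{lemalg}$(\aleph)$ and absorption give
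$$
q_2\geq t_1\cat(z+\langle\rho_1,\dots,\rho_k\rangle)\geq r+\rho_k,
$$
and the last condition forces $\dot h(\alpha)=\beta$.
\end{proof}

We arrive at the main result.

\begin{theorem}
\label{thmmain} Each of the following is consistent relative to a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{+3}$.
\begin{enumerate}
\item[$(\aleph)$] $\kappa$ is measurable, hence weakly compact, and $\mathfrak{r}_\kappa=\kappa^+<2^\kappa=\kappa^{++}$.
\item[$(\beth)$] $\kappa$ is measurable and $\mathfrak{s}_\kappa=2^\kappa=\kappa^{++}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta$, $(\xi_i:i<\theta)$ and $\delta$ be as above, and let $G\subseteq\PP$ be generic.
By Corollary \ref{corcard}, $\kappa^+$ and $\kappa^{++}$ are preserved and $2^\kappa\leq\kappa^{++}$.
The sets $b_\xi$ are distinct and $\delta>\kappa^{++}$, so $2^\kappa=\kappa^{++}$.

For measurability we use the map $p\mapsto\hat p$ at the local repeat point $\delta$, where $\QQ_\delta=\PP$.
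Letting $\dot S$ range over names for subsets of $\kappa$, define
$$
W=\{\dot S^G:\hat p\Vdash\kappa\in j_\delta(\dot S)\text{ for some }p\in G\}.
$$
The map is order preserving and $\hat p\geq j_\delta(p)$.
So $W$ is a proper filter which contains the final segments of $\kappa$.
By Lemma \ref{lemread}, Lemma \ref{lemhat}$(\beth)$ and density, every regressive function in $V[G]$ is constant on a set in $W$.
In particular, every partition of $\kappa$ indexed by an ordinal below $\kappa$ has a piece in $W$.
Thus $\kappa$ is regular and $W$ is a nonprincipal $\kappa$-complete ultrafilter.

Let $S\subseteq\kappa$ belong to $V[G]$.
Let $\dot h$ name a regressive function which agrees with the characteristic function of $S$ from $2$ on.
By Lemma \ref{lemread}, the top block of some $p\in G$ reads $\dot h$.
Since $|d^p|\leq\kappa<\theta$, we have $d^p\subseteq\xi_i$ for all large $i$.
By Lemma \ref{lemconst},
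$$
S\text{ does not split }b_{\xi_i}\text{, for all sufficiently large }i<\theta.
$$
Each $b_{\xi_i}$ has size $\kappa$, and $\theta$ is regular in $V[G]$.
It follows that $\mathfrak{r}_\kappa\leq\theta\leq\mathfrak{s}_\kappa$.
Any $\kappa$ members of $[\kappa]^\kappa$ can be split simultaneously, so $\mathfrak{r}_\kappa\geq\kappa^+$, and of course $\mathfrak{s}_\kappa\leq 2^\kappa$.
Taking $\theta=\kappa^+$ gives $(\aleph)$, and taking $\theta=\kappa^{++}$ gives $(\beth)$.
\end{proof}

\begin{remark}
\label{remcore}
One may read $o(\kappa)=\kappa^{+3}$ as asserting only that there is a $\lhd$-increasing sequence of extenders of this length, without GCH or the other conventions of Section 2.
The usual passage to the core model shows that this reading suffices.

Our construction needs only GCH and $(*)$.
Since $u_\xi\in\mathcal{H}(\kappa^{+3})$, and $j_\xi$ may be chosen after $u_\xi$ is defined, it is enough that every member of $\mathcal{H}(\kappa^{+3})$ lie in $j(V_\kappa)$ for some extender embedding $j$ with critical point $\kappa$.
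This is true of a strong cardinal in a model of GCH.
So assume that no inner model has a strong cardinal, and let $K$ be the core model.
Then $K$ satisfies GCH, and every elementary $j:V\rightarrow M$ restricts to a normal iteration map from $K$ to $K^M$, see \cite[Chapter 8]{Ze}.
If $j$ has critical point $\kappa$, it follows that $o(\kappa)$ is smaller in $K^M$ than in $K$, where we count the total extenders with critical point $\kappa$ on the sequence.
Applying this in $V$ and in the ultrapowers along the given $\lhd$-increasing sequence, we get $o^K(\kappa)\geq\kappa^{+3}$.
Now work in $K$.
By coherence, each level of $K$ below $\kappa^{+3}$ lies in $j(V_\kappa)$ for the ultrapower map $j$ of one of these extenders, and these levels exhaust $\mathcal{H}(\kappa^{+3})$.
So $K$ can serve as the ground model.
\end{remark}

The length $\kappa^{+3}$ was used only to find $\delta$ of cofinality $\kappa^+$ and size $\kappa^{++}$ which is a limit of local repeat points.
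Our argument leaves untouched the problem of the exact consistency strength, raised in \cite{BGa}, and in particular the following case of it.

\begin{question}
Is $o(\kappa)=\kappa^{++}$ enough to obtain a weakly compact cardinal $\kappa$ with $\mathfrak{r}_\kappa<2^\kappa$?
\end{question}

\end{document}
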